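\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\seq}{\coloneqq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}

\subjclass[2020]{16G20, 16W50, 17B22, 17B37}
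\keywords{Deformed Cartan matrices; Generalized preprojective algebras; Dual Coxeter number}

\title[An elementary proof of the inversion formula]
{Deformed Cartan matrices and generalized preprojective algebras:
an elementary proof of the inversion formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita and Murakami expressed the inverse of a $(q,t)$-deformed Cartan matrix of finite type through the bigraded dimensions of certain modules over a generalized preprojective algebra.
We give a short proof of their theorem, for all types and over any field.
It starts from the defining relations of the algebra and uses only linear algebra and classical facts on root systems.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Frenkel and Reshetikhin \cite{FR} attached to each complex simple Lie algebra $\fg$ a two-parameter deformation $C(q,t)$ of its Cartan matrix.
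The inverse $\tC(q,t)$, and especially its value at $t=1$, enters many formulas in the representation theory of quantum affine algebras.
At $t=1$ its expansion coefficients have periodicity and positivity properties, for which uniform proofs can be found in \cite{HL15,FO,GW}.

Fujita and Murakami \cite{FM1} explained these properties by means of the generalized preprojective algebra $\tPi$ of Gei\ss--Leclerc--Schr\"oer \cite{GLS}.
For each vertex $j$ of the Dynkin diagram, they considered the dual $\bar I_j$ of the bigraded module $\tPi e_j/\tPi\ep_j$.
Up to shift, it is the generic kernel attached by Hernandez--Leclerc \cite{HL16} to a fundamental representation.
Let $r$, $h$ and $h^\vee$ be the lacing, Coxeter and dual Coxeter numbers of $\fg$, and write $\tC_{ij}(q,t)=\sum_{u,v}\tc_{ij}(u,v)q^ut^v$.
The remaining notation is explained in Sections~\ref{Sec:Cartan} and~\ref{Sec:GPA}.
The purpose of this paper is to give a simpler proof of their main result.

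\begin{THM}[{\cite[Theorem 3.13 and Corollary 3.14]{FM1}}]\label{THM:main}
Put $z\seq q^{rh^\vee}t^{-h}$. Over any field, and for all vertices $i$ and $j$,
\begin{gather}
\tC_{ij}(q,t)=\frac{q^{d_j}t^{-1}}{1-z^2}
\left(\dim_{q,t}e_i\bar I_j-z\dim_{q,t}e_i\bar I_{j^*}\right),\label{eq:A1}\\
\dim_{q,t}e_i\bar I_j=q^{-d_j}t\sum_{u=0}^{rh^\vee}\sum_{v=0}^{h}\tc_{ij}(u,-v)q^ut^{-v}.\label{eq:A2}
\end{gather}
Both formulas remain valid at $t=1$, where they give \cite[Theorem A]{FM1}.
\end{THM}

The proof in \cite{FM1} passes through periodic projective resolutions and Euler--Poincar\'e pairings.
It relies on the local freeness and self-injectivity of the finite-dimensional quotients of $\tPi$, on the description of a third syzygy, and on filtrations by ideals indexed by the Weyl group.
The shift $z$ comes from a formula for the action of the longest braid, which is derived there from the representation theory of quantum affine algebras \cite{Cha,FrM}.
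The sequel \cite{FM2} extends the theory beyond finite type and quotes that formula from \cite{FM1}.
For $t=1$ and over $\mathbb{C}$, one can also deduce \eqref{eq:A2} from the geometric character formula of \cite{HL16}, as noted in \cite[\S5.3]{FM1}.

None of these results is needed here.
We compute $M=\tPi e_j/\tPi\ep_j$ directly, one $t$-degree at a time.
The relations present $M_{v+1}$ as the cokernel of a map $f$ defined on $M_{v-1}$, and two observations control this recursion.
\begin{itemize}
\item In the first degree where $f$ is not injective, $M$ is one-dimensional, and it vanishes in all higher degrees (Lemma~\ref{Lem:stop}).
Until then, the dimension vectors change by reflections. This forces the last $t$-degree to be $h-2$.
\item Differentiating the recursion at $q=1$ expresses the $q$-degree of the last piece through the Killing form (Lemma~\ref{Lem:shift}).
This is where $rh^\vee$ comes from.
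\end{itemize}

The first observation adapts the classical argument of Bernstein--Gelfand--Ponomarev \cite{BGP}, and the presentation by $f$ is a one-sided form of the bimodule presentations in \cite{BBK} and \cite[\S12]{GLS}.
Bipartite orientations have been used in a similar way for ordinary preprojective algebras and those of species \cite{BBK,Hub}.
In simply-laced type, Theorem~\ref{THM:main} amounts to the formula for the Hilbert series of a preprojective algebra; see \cite{MOV,Min}.
Our argument tracks scalar endomorphism rings instead of local freeness, which $M$ may lack.
The relation between modules with scalar endomorphisms and the Langlands dual root system goes back to \cite{GLS2}.
We do not know an earlier source for the second observation.

\subsection*{Organization}
Section~\ref{Sec:Cartan} contains the root combinatorics, and Section~\ref{Sec:GPA} gives the presentation of $M$.
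Theorem~\ref{THM:main} is proved in Section~\ref{Sec:main}.
In Section~\ref{Sec:Rem}, which is not needed for that proof, we recover the projective resolutions and the Euler--Poincar\'e formula of \cite{FM1} as consequences.

\subsection*{Conventions and notation}
The base field $\kk$ is arbitrary.
For a bigraded vector space $V$, we put $\dim_{q,t}V\seq\sum(\dim V_{u,v})q^ut^v$, and $\dim_qV$ denotes the analogous sum for the first degree alone.
A single subscript refers to the $t$-degree: $V_v\seq\bigoplus_uV_{u,v}$ and $V_{\ge v}\seq\bigoplus_{w\ge v}V_w$.
The shift $q^at^bV$ has bigraded dimension $q^at^b\dim_{q,t}V$.
A bar over a Laurent polynomial, or over a matrix of them, denotes the substitution $(q,t)\mapsto(q^{-1},t^{-1})$.

\section{Deformed Cartan matrices}\label{Sec:Cartan}

This section is purely combinatorial. Its goal is Lemma~\ref{Lem:shift}.

\subsection{Notation}
Let $(c_{ik})_{i,k\in I}$ be the Cartan matrix of $\fg$ and $D=\mathrm{diag}(d_i)$ its minimal left symmetrizer, so that $d_i\in\{1,r\}$.
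We write $i\sim k$ when $c_{ik}<0$, in which case
\begin{equation}\label{eq:ceil}
-c_{ik}=\lceil d_k/d_i\rceil.
\end{equation}
The root lattice $\sQ=\bigoplus_i\Z\alpha_i$ carries the reflections $s_i\alpha_k=\alpha_k-c_{ik}\alpha_i$ and the invariant form $(\alpha_i,\alpha_k)=d_ic_{ik}$.
The longest element $w_0$ of the Weyl group defines an involution $i\mapsto i^*$ by $w_0\alpha_i=-\alpha_{i^*}$, and $d_{i^*}=d_i$.
We use three classical facts.
\begin{itemize}
\item[(W1)] If $(i_1,\ldots,i_N)$ is a reduced word, the roots $s_{i_1}\cdots s_{i_{a-1}}\alpha_{i_a}$ $(1\le a\le N)$ are positive and distinct.
For a reduced word of $w_0$, they are all the positive roots \cite[Ch.~VI, \S1.6]{Bou}.
\item[(W2)] Let $I=J\sqcup J'$, where neither part contains two adjacent vertices.
The word made of $h$ alternating blocks $J,J',J,\ldots$, each listed in any order, is a reduced word of $w_0$; see \cite{Ste} and \cite[Ch.~V, \S6, Exercise~2]{Bou}.
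\item[(W3)] For $\lambda\in\sQ$, the sum over the positive roots $\sum_{\gamma>0}(\gamma,\lambda)^2$ equals $rh^\vee(\lambda,\lambda)$.
\end{itemize}
Fact (W3) is the usual formula for the Killing form, and we verify its normalization.
Both sides are invariant quadratic forms, so it suffices to take for $\lambda$ the highest root $\theta$.
We have $(\theta,\theta)=2r$, and $(\gamma,\theta)\in\{0,r\}$ for all other positive roots $\gamma$.
Also $\sum_{\gamma>0}(\gamma,\theta)=2r(h^\vee-1)$ by the definition of $h^\vee$.
Hence $\sum_{\gamma>0}(\gamma,\theta)^2=r\cdot 2r(h^\vee-1)+2r^2=rh^\vee(\theta,\theta)$.

\subsection{The matrix $C(q,t)$ and its inverse}
Put $[n]_q\seq(q^n-q^{-n})/(q-q^{-1})$. The deformed Cartan matrix has entries
\[
C_{ii}(q,t)\seq q^{d_i}t^{-1}+q^{-d_i}t,\qquad C_{ik}(q,t)\seq[c_{ik}]_q\quad(i\ne k),
\]
all of which are bar-invariant.
Write $C(q,t)=(\id-A)q^{-D}t$.
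Then $A_{ii}=-q^{2d_i}t^{-2}$, and $A_{ik}=q^{d_k}t^{-1}[-c_{ik}]_q$ for $i\neq k$.
Since $-c_{ik}\le d_k$ by \eqref{eq:ceil}, all these entries lie in $qt^{-1}\Z[q,t^{-1}]$.
Thus $C(q,t)$ has the inverse $\tC(q,t)=q^Dt^{-1}\sum_{n\ge0}A^n$ over $\Z[t^{\pm1}](\!(q)\!)$, and
\begin{equation}\label{eq:support}
\tC_{ik}(q,t)\in qt^{-1}\Z[t^{-1}][\![q]\!].
\end{equation}
In particular, we may set $t=1$ in these series.

\subsection{Deformed reflections}\label{Ssec:refl}
Following \cite{BP,Cha}, define $\Z[q^{\pm1}]$-linear operators on $\sQ[q^{\pm1}]$ by
\[
T_i\alpha_k\seq\alpha_k-q^{-d_i}C_{ik}(q,1)\alpha_i.
\]
Applied to $\sum_kx_k\alpha_k$, the operator $T_i$ changes only the $i$-th coordinate:
\begin{equation}\label{eq:T}
x_i\longmapsto q^{-d_i}\sum_{k\sim i}[-c_{ik}]_q\,x_k-q^{-2d_i}x_i.
\end{equation}
It specializes to $s_i$ at $q=1$, and it commutes with $T_k$ unless $k\sim i$.

Fix $j\in I$. For $v\in\Z$, let $J_v$ be the set of vertices whose distance from $j$ in the Dynkin diagram has the parity of $v$.
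Define a sequence in $\sQ[q^{\pm1}]$ by
\[
b_0\seq\alpha_j,\qquad b_v\seq\Bigl(\prod_{i\in J_v}T_i\Bigr)b_{v-1}\quad(v\ge1).
\]

\begin{Lem}\label{Lem:shift}\hfill
\begin{enumerate}
\item At $q=1$, the vector $b_v$ is a positive root for $0\le v<h$, and $b_h$ is $-\alpha_{j^*}$.
\item If $b_h=-q^{m}\alpha_{j^*}$ for some $m\in\Z$, then $m=-rh^\vee$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) For $v<h$, the word $(J_v,\ldots,J_1,j)$ is reduced by (W2), so $b_v(1)$ is positive by (W1).
Again by (W2), $b_h(1)=w_0\alpha_j$.

(2) For $b\in\sQ[q^{\pm1}]$, put $\mu(b)\seq(b(1),b'(1))$, where the prime denotes $d/dq$.
Each $C_{ik}(q,1)$ is invariant under $q\mapsto q^{-1}$, so its derivative vanishes at $q=1$.
Differentiating the definition of $T_i$ therefore gives
\[
(T_ib)'(1)=s_ib'(1)+(\alpha_i,b(1))\,\alpha_i.
\]
Pairing with $(T_ib)(1)=s_ib(1)$, we obtain
\begin{equation}\label{eq:mu}
\mu(T_ib)=\mu(b)-(\alpha_i,b(1))^2.
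\end{equation}
Let $(i_1,\ldots,i_N)$ be the reduced word $(J_1,\ldots,J_h)$ of $w_0$, so that $b_h=T_{i_N}\cdots T_{i_1}\alpha_j$.
As $\mu(\alpha_j)=0$, repeated use of \eqref{eq:mu}, followed by (W1) and (W3), yields
\[
\mu(b_h)=-\sum_{a=1}^N(s_{i_1}\cdots s_{i_{a-1}}\alpha_{i_a},\alpha_j)^2
=-\sum_{\gamma>0}(\gamma,\alpha_j)^2=-rh^\vee(\alpha_j,\alpha_j).
\]
On the other hand, $\mu(-q^m\alpha_{j^*})=m(\alpha_j,\alpha_j)$.
\end{proof}

\section{Generalized preprojective algebras}\label{Sec:GPA}

We now recall the algebra and turn its relations into a recursion in the $t$-degree.

\subsection{The algebra $\tPi$ and the modules $\bar I_j$}
Let $\tQ$ be the quiver on the vertex set $I$ with a loop $\ep_i$ of bidegree $(2d_i,0)$ at each $i$, and an arrow $\alpha_{ik}\colon k\to i$ of bidegree $(d_ic_{ik},1)$ whenever $i\sim k$.
We write $e_i$ for the trivial paths, with $\alpha_{ik}=e_i\alpha_{ik}e_k$.
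Choose signs $\omega_{ik}=-\omega_{ki}$ for $i\sim k$.
The algebra $\tPi$ is the quotient of $\kk\tQ$ by the relations
\begin{itemize}
\item[(R1)] $\ep_i^{-c_{ik}}\alpha_{ik}=\alpha_{ik}\ep_k^{-c_{ki}}$ for $i\sim k$,
\item[(R2)] $\displaystyle\rho_i\seq\sum_{k\sim i}\sum_{a=0}^{-c_{ik}-1}\omega_{ik}\,\ep_i^a\alpha_{ik}\alpha_{ki}\ep_i^{-c_{ik}-1-a}=0$ for $i\in I$.
\end{itemize}
They are homogeneous, and $\rho_i$ has bidegree $(-2d_i,2)$.

For our fixed vertex $j$, set
\[
M\seq\tPi e_j/\tPi\ep_j.
\]
This module is generated by $M_0=\kk e_j$, and $e_iM_v=0$ unless $i\in J_v$.
By definition, $\bar I_j$ is the bigraded dual of $M$.
It is a left module through the anti-involution of $\tPi$ that fixes the $e_i$ and $\ep_i$ and exchanges $\alpha_{ik}$ with $\alpha_{ki}$. Thus
\begin{equation}\label{eq:dual}
\dim_{q,t}e_i\bar I_j=\dim_{q^{-1},t^{-1}}e_iM.
\end{equation}

\subsection{A presentation}
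Let $H\seq\prod_i\kk[\ep_i]$, and write $\otimes$ for $\otimes_H$.
Let $B$ be the $H$-bimodule generated by the elements $\alpha_{ik}=e_i\alpha_{ik}e_k$ subject to (R1).
Its summand $e_iBe_k$ is a copy of $\kk[x,y]/(x^{-c_{ik}}-y^{-c_{ki}})$.
It is therefore a free right $\kk[\ep_k]$-module with basis $\ep_i^a\alpha_{ik}$ $(0\le a<-c_{ik})$.
For a bigraded left $H$-module $N$, this gives
\begin{equation}\label{eq:BN}
e_iB\otimes N=\bigoplus_{k\sim i}\bigoplus_{a=0}^{-c_{ik}-1}\ep_i^a\alpha_{ik}\otimes e_kN.
\end{equation}
By \eqref{eq:ceil}, either $c_{ik}=-1$ or $d_i=1$. Summing the degrees of the basis elements, we get
\begin{equation}\label{eq:dimBN}
\dim_{q,t}(e_iB\otimes N)=q^{-d_i}t\sum_{k\sim i}[-c_{ik}]_q\dim_{q,t}e_kN.
\end{equation}

If $N$ is a $\tPi$-module, let $g\colon B\otimes N\to N$ be the multiplication, and define $f\colon N\to B\otimes N$ by
\begin{equation}\label{eq:f}
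f(y)\seq\sum_{k\sim i}\sum_{a=0}^{-c_{ik}-1}\omega_{ik}\,\ep_i^a\alpha_{ik}\otimes\alpha_{ki}\ep_i^{-c_{ik}-1-a}y\qquad(y\in e_iN).
\end{equation}
The terms with $a=-c_{ik}-1$ show that
\begin{equation}\label{eq:comp}
\text{$\omega_{ik}\alpha_{ki}y$ is one of the components of $f(y)$ in \eqref{eq:BN}, for each $k\sim i$.}
\end{equation}

\begin{Lem}\label{Lem:pres}
Let $N$ be $\tPi$ or $M$, with $N_{-1}=0$. For every $v\ge0$, we have an exact sequence of left $H$-modules
\[
N_{v-1}\xrightarrow{\ f\ }B\otimes N_v\xrightarrow{\ g\ }N_{v+1}\to0.
\]
\end{Lem}
\begin{proof}
The quotient $\Lambda$ of $\kk\tQ$ by (R1) alone is the tensor algebra of $B$ over $H$.
The element $\rho\seq\sum_i\rho_i\in\Lambda_2$ commutes with $H$.
Indeed, it commutes with each $e_i$, and two applications of (R1) give
\[
\ep_i\rho-\rho\ep_i=\sum_{k\sim i}\omega_{ik}\bigl(\ep_i^{-c_{ik}}\alpha_{ik}\alpha_{ki}-\alpha_{ik}\alpha_{ki}\ep_i^{-c_{ik}}\bigr)=0.
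\]
Hence $f$ is $H$-linear, and the ideal $R=\Lambda\rho\Lambda$ satisfies $R_{v+1}=BR_v+\rho\Lambda_{v-1}$.
Since $B\otimes\tPi_v=\Lambda_{v+1}/BR_v$ and $\tPi_{v+1}=\Lambda_{v+1}/R_{v+1}$, the kernel of $g$ is the image of $\rho\Lambda_{v-1}$, which is $f(\tPi_{v-1})$.
This settles the case $N=\tPi$.
Here both maps are also right $H$-linear, and the right exact functor $(-)\otimes(He_j/H\ep_j)$ gives the case $N=M$.
\end{proof}

By induction, each $M_v$ is finite-dimensional.
As $\ep_i$ raises the $q$-degree, it acts nilpotently on $M_v$.

\section{Proof of the inversion formula}\label{Sec:main}

We first determine where $f$ is injective on $M$, and then count dimensions.

\subsection{The last degree of $M$}

\begin{Lem}\label{Lem:stop}
Suppose that $f$ is injective on $M_v$ for all $v<p$, but not on $M_p$.
Then $\dim M_p=1$, and $M_v=0$ for all $v>p$.
\end{Lem}
\begin{proof}
In this proof, an endomorphism is a $\tPi$-linear map preserving the $t$-degree, with no condition on the $q$-degree.

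The kernel of $f$ on $M_p$ is a nonzero $H$-module.
It contains a vector $x\neq0$ with $x=e_ix$ and $\ep_ix=0$ for some $i$.
By \eqref{eq:comp}, all the arrows annihilate $x$.
Since $\ep_i$ is nilpotent, we may choose a linear form $\lambda\ne0$ on $M_{\ge p}$ that factors through the quotient $e_iM_p/\ep_iM_p$.
Then $\phi(y)\seq\lambda(y)x$ is an endomorphism of $M_{\ge p}$ of rank one.

We claim that for $1\le v\le p$, every endomorphism $\psi$ of $M_{\ge v}$ extends to $M_{\ge v-1}$.
We have $g\circ(\id\otimes\psi)=\psi\circ g$ on $B\otimes M_v$, so $\id\otimes\psi$ preserves $\Ker g=f(M_{v-1})$.
As $f$ is injective on $M_{v-1}$, the rule
\[
f(\psi(y))=(\id\otimes\psi)(f(y))\qquad(y\in M_{v-1})
\]
defines an $H$-linear map $\psi\colon M_{v-1}\to M_{v-1}$.
Comparing the components \eqref{eq:comp} on the two sides shows that the extended map commutes with every arrow between distinct vertices.
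This proves the claim.

It follows that $\phi$ extends to an endomorphism of $M$.
The latter is a scalar, because $M$ is generated by the line $M_0$.
A scalar has rank one only on a one-dimensional space, so $M_{\ge p}=\kk x$.
\end{proof}

\begin{Prop}\label{Prop:top}
The map $f$ is injective on $M_v$ for $v<h-2$, and $M_v=0$ for $v>h-2$.
The space $M_{h-2}$ is one-dimensional, lies at the vertex $j^*$, and has $q$-degree $2d_j-rh^\vee$.
\end{Prop}
\begin{proof}
Let $p$ be the least degree in which $f$ is not injective, with $p=\infty$ if there is none.
For $0\le v\le p$, Lemma~\ref{Lem:pres} and \eqref{eq:dimBN} give
\begin{equation}\label{eq:rec}
\dim_qe_iM_{v+1}=q^{-d_i}\sum_{k\sim i}[-c_{ik}]_q\dim_qe_kM_v-q^{-2d_i}\dim_qe_iM_{v-1}.
\end{equation}
Now $M_v$ is supported on $J_v$, and $M_{v\pm1}$ on its complement $J_{v+1}$.
Comparing \eqref{eq:rec} with \eqref{eq:T}, we find by induction that
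\[
b_v=\sum_{i\in I}\dim_qe_i(M_{v-1}\oplus M_v)\,\alpha_i\qquad(0\le v\le p+1).
\]
By Lemma~\ref{Lem:shift}\,(1), the vector $b_h(1)$ is negative, so $p+2\le h$.

Lemma~\ref{Lem:stop} now shows that $M_{\ge p}$ is a line, say at the vertex $i\in J_p$ and in $q$-degree $u$.
Thus $b_{p+1}=q^u\alpha_i$.
Since $i\in J_{p+2}$, we get $b_{p+2}=-q^{u-2d_i}\alpha_i$, which is negative at $q=1$.
Lemma~\ref{Lem:shift}\,(1) forces $p+2=h$ and $i=j^*$, and Lemma~\ref{Lem:shift}\,(2) gives $u-2d_j=-rh^\vee$.
\end{proof}

\begin{Ex}
In type $\mathrm{G}_2$, take $(d_1,d_2)=(3,1)$ and $j=2$.
By \eqref{eq:rec}, the spaces $M_0,\ldots,M_4$ have graded dimensions
\[
1,\quad q^{-3},\quad q^{-4}+q^{-6},\quad q^{-7},\quad q^{-10},
\]
and $M_5=0$. This agrees with $h-2=4$ and $2d_j-rh^\vee=2-12$.
\end{Ex}

\subsection{Counting dimensions}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
For each $i$, Lemma~\ref{Lem:pres} and Proposition~\ref{Prop:top} provide an exact sequence of finite-dimensional bigraded spaces
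\begin{equation}\label{eq:five}
0\to q^{-2d_i}t^2e_iM_{h-2}\to q^{-2d_i}t^2e_iM\xrightarrow{f}e_iB\otimes M\xrightarrow{g}e_iM\to e_iM_0\to0.
\end{equation}
Taking bigraded dimensions and using \eqref{eq:dimBN}, we obtain
\[
q^{-d_i}t\sum_{k\in I}C_{ik}(q,t)\dim_{q,t}e_kM=\delta_{ij}+z^{-1}\delta_{ij^*}.
\]
We may replace $d_i$ by $d_j$ here, since the right hand side vanishes unless $i\in\{j,j^*\}$.
Let $\nu\seq(\delta_{ij^*})$, and let $Y$ be the matrix of Laurent polynomials $Y_{ij}\seq q^{d_j}t^{-1}\dim_{q,t}e_i\bar I_j$.
Applying the bar involution and \eqref{eq:dual}, and letting $j$ vary, we arrive at
\begin{equation}\label{eq:CY}
C(q,t)\,Y=\id+z\nu.
\end{equation}
As $\nu^2=\id$, it follows that $\tC(q,t)=Y(\id-z\nu)/(1-z^2)$. This is \eqref{eq:A1}.

By \eqref{eq:CY} and \eqref{eq:support}, every monomial $q^ut^{-v}$ occurring in $Y=\tC(q,t)(\id+z\nu)$ has $u,v>0$.
Since $C(q,t)$ is bar-invariant, the matrix $z\ol{Y}\nu$ also solves \eqref{eq:CY}, whence
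\begin{equation}\label{eq:pal}
Y=z\ol{Y}\nu.
\end{equation}
So these monomials satisfy $0<u<rh^\vee$ and $0<v<h$.
In the expansion
\begin{equation}\label{eq:exp}
\tC(q,t)=Y-zY\nu+z^2Y-z^3Y\nu+\cdots,
\end{equation}
all terms after the first therefore involve only exponents $u>rh^\vee$ and $v>h$.
This proves \eqref{eq:A2}.
Finally, we may set $t=1$ in \eqref{eq:exp}, and the bounds on $u$ alone still separate the first term from the others.
Hence both formulas hold at $t=1$.
\end{proof}

The following properties, which form \cite[Corollary 3.15]{FM1}, can be read off from \eqref{eq:pal} and \eqref{eq:exp}.

\begin{Cor}
For $u,v\ge0$, we have $\tc_{ij^*}(u+rh^\vee,-v-h)=-\tc_{ij}(u,-v)$.
If moreover $u\le rh^\vee$ and $v\le h$, then $\tc_{ij^*}(rh^\vee-u,v-h)=\tc_{ij}(u,-v)\ge0$.
\end{Cor}

\section{Remarks on projective resolutions}\label{Sec:Rem}

In this last section, we deduce from Proposition~\ref{Prop:top} the homological statements that precede Theorem~\ref{THM:main} in \cite{FM1}.

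\subsection{The generalized simple modules}
By (R1), the element $\ep\seq\sum_i\ep_i^{r/d_i}$ is central in $\tPi$.
Fix $\ell\ge1$, and put
\[
\Pi=\Pi(\ell)\seq\tPi/\ep^\ell\tPi,\qquad P_i\seq\Pi e_i,\qquad E_i\seq P_i/(P_i)_{\ge1}.
\]
For a Laurent polynomial $a$ with non-negative coefficients, $P^{\oplus a}$ denotes the corresponding direct sum of shifts of $P$.

\begin{Prop}\label{Prop:res}
Each $\tPi e_j$ is a graded free right $\kk[\ep_j]$-module of finite rank.
For each $i\in I$, there is an exact sequence of bigraded $\Pi$-modules
\[
0\to z^{-1}E_{i^*}\to q^{-2d_i}t^2P_i\to\bigoplus_{k\sim i}P_k^{\oplus q^{-d_i}t[-c_{ik}]_q}\to P_i\to E_i\to0.
\]
\end{Prop}
\begin{proof}
Suppose that a homogeneous map between graded free $\kk[\ep_j]$-modules of finite rank is injective modulo $\ep_j$.
Then it sends a homogeneous basis to part of a homogeneous basis, so it is split injective with graded free cokernel.
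Apply this to $f\colon e_i\tPi_{v-1}e_j\to e_iB\otimes\tPi_ve_j$ for $v=0,\ldots,h-2$ in turn, using Lemma~\ref{Lem:pres} and Proposition~\ref{Prop:top}.
We find that these maps split, and that $e_i\tPi_ve_j$ is graded free over $\kk[\ep_j]$ with reduction $e_iM_v$ for $v\le h-1$.
In particular, $\tPi_v=0$ for $v\ge h-1$, which proves the first assertion.
Moreover, $e_i\tPi_{h-2}=e_i\tPi_{h-2}e_{i^*}$ is free over $\kk[\ep_{i^*}]$ on one generator of bidegree $(2d_i-rh^\vee,h-2)$.

Split exact sequences stay exact modulo $\ep^\ell$.
Hence \eqref{eq:five} remains exact with $\Pi$ in place of $M$, and it is then a sequence of right $\Pi$-modules.
Its last term is $e_i\Pi/e_i\Pi_{\ge1}$, its first term is isomorphic to $z^{-1}(e_{i^*}\Pi/e_{i^*}\Pi_{\ge1})$, and its middle term is described by \eqref{eq:BN}.
The anti-involution turns it into the required sequence of left modules.
\end{proof}

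Splicing these sequences gives the periodic resolution of \cite[Theorem 3.3]{FM1}.
Let $S_j$ be the simple module at $j$ in bidegree $(0,0)$.
We use the resolution to compute
\[
\langle E_i,S_j\rangle_{q,t}\seq\sum_{m\ge0}\sum_{u,v\in\Z}(-1)^mq^ut^v\dim\Ext^m_\Pi(q^ut^vE_i,S_j),
\]
where $\Ext$ is taken among bigraded modules.
The terms in homological degrees $3n$, $3n+1$ and $3n+2$ together contribute $(-z)^nq^{d_i}t^{-1}C_{i'j}(q,t)$, with $i'=i$ for even $n$ and $i'=i^*$ for odd $n$.
Summing over $n$, we recover the interpretation of $C(q,t)$ given in \cite[\S3.5]{FM1}:
\[
\langle E_i,S_j\rangle_{q,t}=\frac{q^{d_i}t^{-1}}{1-z^2}\bigl(C_{ij}(q,t)-z\,C_{i^*j}(q,t)\bigr).
\]

\subsection{The projective limit}
By Proposition~\ref{Prop:res}, the $q$-degrees occurring in $\tPi$ are bounded below.
In any fixed $q$-degree, the quotient map $\tPi\to\Pi(\ell)$ is therefore bijective for all large $\ell$.
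Consequently, $\tPi$ is the projective limit of the $\Pi(\ell)$ in the category of algebras graded by the $q$-degree.
This was proved in \cite[\S4.4]{FM1} for simply-laced $\fg$, and stated there as an expectation in general.

\begin{thebibliography}{FM2}

\bibitem[BBK]{BBK} S.~Brenner, M.~C.~R.~Butler and A.~D.~King, \emph{Periodic algebras which are almost Koszul}, Algebr. Represent. Theory \textbf{5} (2002), 331--367.

\bibitem[BGP]{BGP} I.~N.~Bernstein, I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys \textbf{28} (1973), no.~2, 17--32.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI}, Hermann, Paris, 1968.

\bibitem[BP]{BP} P.~Bouwknegt and K.~Pilch, \emph{On deformed $\mathcal{W}$-algebras and quantum affine algebras}, Adv. Theor. Math. Phys. \textbf{2} (1998), 357--397.

\bibitem[Cha]{Cha} V.~Chari, \emph{Braid group actions and tensor products}, Int. Math. Res. Not. (2002), no.~7, 357--382.

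\bibitem[FM1]{FM1} R.~Fujita and K.~Murakami, \emph{Deformed Cartan matrices and generalized preprojective algebras I: Finite type}, arXiv:2109.07985.

\bibitem[FM2]{FM2} R.~Fujita and K.~Murakami, \emph{Deformed Cartan matrices and generalized preprojective algebras II: General type}, arXiv:2302.14315.

\bibitem[FO]{FO} R.~Fujita and S.-j.~Oh, \emph{Q-data and representation theory of untwisted quantum affine algebras}, Comm. Math. Phys. \textbf{384} (2021), 1351--1407.

\bibitem[FR]{FR} E.~Frenkel and N.~Reshetikhin, \emph{Deformations of $\mathcal{W}$-algebras associated to simple Lie algebras}, Comm. Math. Phys. \textbf{197} (1998), 1--32.

\bibitem[FrM]{FrM} E.~Frenkel and E.~Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. \textbf{216} (2001), 23--57.

\bibitem[GLS1]{GLS} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. \textbf{209} (2017), 61--158.

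\bibitem[GLS2]{GLS2} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, \emph{Rigid modules and Schur roots}, Math. Z. \textbf{295} (2020), 1245--1277.

\bibitem[GW]{GW} S.~Gautam and C.~Wendlandt, \emph{Poles of finite-dimensional representations of Yangians}, Selecta Math. (N.S.) \textbf{29} (2023).

\bibitem[HL1]{HL15} D.~Hernandez and B.~Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015), 77--126.

\bibitem[HL2]{HL16} D.~Hernandez and B.~Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc. \textbf{18} (2016), 1113--1159.

\bibitem[Hub]{Hub} A.~Hubery, \emph{On the global dimension and Koszul property of preprojective algebras}, arXiv:2509.21448.

\bibitem[Min]{Min} H.~Minamoto, \emph{The Hilbert series of the preprojective algebras}, arXiv:2402.15732.

\bibitem[MOV]{MOV} A.~Malkin, V.~Ostrik and M.~Vybornov, \emph{Quiver varieties and Lusztig's algebra}, Adv. Math. \textbf{203} (2006), 514--536.

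\bibitem[Ste]{Ste} R.~Steinberg, \emph{Finite reflection groups}, Trans. Amer. Math. Soc. \textbf{91} (1959), 493--504.

\end{thebibliography}
\end{document}
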